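\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[On the determinant in the proof of universality]
{On the determinant in the proof of universality for
orthogonal and symplectic ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate, as a finite product, the determinant whose non-vanishing
underlies the proof by Deift and Gioev of universality for orthogonal and
symplectic ensembles. The formula leads to a short proof of the lower bound
of Costin, Deift and Gioev, with $0.0865$ improved to $\sqrt{\pi/8}>0.626$.
\end{abstract}
\maketitle

Fix an integer $m\geq2$ and write $d\equiv m-1$, $n\equiv 2m-1$.
Consider the polynomial
\begin{equation}\label{h}
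  h(x)=\sum_{k=0}^{d}\beta_kx^{2k},\qquad
  \beta_k=2\,\frac{(2m)(2m-2)\cdots(2m-2k)}{(2m-1)(2m-3)\cdots(2m-2k-1)},
\end{equation}
and, for odd $q$, the numbers
\begin{equation}\label{Q}
  Q(q)\equiv\frac1{2m}
   +\frac4\pi\int_0^{\pi/2}\frac{\sin qs}{\sin s\;h(\cos s)}\,ds .
\end{equation}
The subject of this note is the $d\times d$ matrix
\begin{equation}\label{T}
  T^{[m-1]}\equiv I-\frac{(m!)^2}{m(2m)!}\,Q^{[m-1]}B^{[m-1]},
\end{equation}
where
$$
  Q^{[m-1]}_{jk}=Q(n-2j+2k),\qquad
  B^{[m-1]}_{jk}=2m\binom{n}{k-j},\qquad 1\leq j,k\leq d,
$$
and binomial coefficients with a negative lower index are zero.

Deift and Gioev \cite[Theorem 2.6]{DG} showed that $T^{[m-1]}$ is
invertible, and Costin, Deift and Gioev \cite[Theorem 1]{CDG} showed that
\begin{equation}\label{old}
  \det T^{[m-1]}\geq0.0865,\qquad m\geq2.
\end{equation}
We will obtain \eqref{old} by computing the determinant. Set
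\begin{equation}\label{H}
  H(z)\equiv\sum_{k=0}^d\beta_k\Big(\frac{(1+z)^2}{4z}\Big)^k
      =\sum_{k=-d}^dH_kz^k .
\end{equation}
Then $H(1/z)=H(z)$, $H_{d}\neq0$ and $H(e^{2is})=h(\cos s)>0$ for real $s$.
Hence exactly $d$ of the $2d$ zeros of $H$, counted with multiplicity, lie in
$0<|z|<1$. We call them $\zeta_1,\dots,\zeta_d$. The other zeros are their
reciprocals.

\begin{theorem}\label{thm}
For every $m\geq2$,
\begin{equation}\label{formula}
  \det T^{[m-1]}=\prod_{j=1}^d\frac1{1-\zeta_j}\,
                 \prod_{j,k=1}^d\frac1{1-\zeta_j\zeta_k},
\end{equation}
and
\begin{equation}\label{bound}
  \det T^{[m-1]}>\sqrt{\pi/8}>0.626 .
\end{equation}
\end{theorem}

The matrix $T^{[m-1]}$ comes from Widom's formulae \cite{W1} for the
correlation kernels of orthogonal ($\beta=1$) and symplectic ($\beta=4$)
ensembles. For a polynomial potential of degree $2m$, these formulae contain
the inverse of an $n\times n$ matrix, whose determinant tends to
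$(\det T^{[m-1]})^2$ as the size of the ensemble grows. This is how the
invertibility of $T^{[m-1]}$ enters the proofs of universality in the bulk
\cite{DG} and at the edge \cite{DG2}. A similar matrix occurs for
Laguerre-type ensembles \cite{DGKV}.

By an observation of Stojanovic \cite{St}, $\det T^{[m-1]}$ is also the limit
of a normalized ratio of log gas partition functions at $\beta=1,2,4$ (see
\cite{CDG}), and so \eqref{formula} evaluates that limit.
Kriecherbauer and Shcherbina \cite{KS}, and Shcherbina \cite{S2}, used the
asymptotics of these partition functions to control Widom's matrix for much
more general potentials. Complete expansions in the one-interval case are due
to Borot and Guionnet \cite{BG}. These works need the large $N$ analysis of
the log gas, and their error bounds depend on the potential. We have not found
\eqref{formula} or \eqref{bound} in the literature. Closest in spirit to this
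note is Shcherbina's paper \cite{S1}. There the limiting differentiation matrix
is factored into a positive Toeplitz matrix and a two-diagonal one, and the
entries of the integration matrix are written as partial sums of Fourier
coefficients. The polynomial \eqref{P} and the identity \eqref{partial} below
are versions of these two ideas.

The proof of \eqref{old} in \cite{CDG} compares $I-T^{[m-1]}$ entry by entry
with a matrix of rank one. The required bound on $Q(q)$ rests on the
unimodality and the range of a solution of a Riccati equation, on an estimate
for the Gibbs phenomenon, and, for $m\leq15$, on a computer calculation.
Here no entry is estimated. We observe that $Q^{[m-1]}$ and $B^{[m-1]}$ are
Toeplitz matrices built from $1/P$ and $P$ for one and the same polynomial
$P$. The residue theorem then reduces $\det T^{[m-1]}$ to two Vandermonde
determinants, and \eqref{bound} follows from the Cauchy--Schwarz inequality,
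for all $m$ at once.

\begin{remark}
For $m=2$ we have $H(z)=\frac43(z+4+z^{-1})$ and $\zeta_1=\sqrt3-2$,
so that $\det T^{[1]}=(5+3\sqrt3)/12=0.849\ldots$.
\end{remark}

\centerline{-----------------------}

We begin with a determinant identity. Below, $[z^k]f$ is the coefficient of
$z^k$ in the expansion of $f$ at the origin.

\begin{lemma}\label{lemdet}
Let $F$ be a polynomial with $F(0)=1$ and no zeros in $|z|\leq\rho$, and let
$\zeta_1,\dots,\zeta_d$ be any points in $0<|z|<\rho$. Put
$P(z)=F(z)\prod_{l=1}^d(1-z/\zeta_l)$ and
$$
  A_{jk}=\frac1{2\pi i}\oint_{|z|=\rho}\frac{z^{j-k-1}}{P(z)}\,dz,\qquad
  U_{jk}=[z^{k-j}]P,\qquad 1\leq j,k\leq d.
$$
Then $\det(I-AU)=\prod_{l=1}^dF(\zeta_l)^{-1}$.
\end{lemma}

\begin{proof}
Both sides are continuous in $\zeta_1,\dots,\zeta_d$, so we may take these
points to be distinct. The matrix $U$ is upper triangular with ones on the
diagonal, and therefore $\det(I-AU)=\det(U^{-1}-A)$. Upper triangular Toeplitz
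matrices multiply like power series, so
$$
  (U^{-1})_{jk}=[z^{k-j}]\frac1P=\Res_{z=0}\frac{z^{j-k-1}}{P(z)} .
$$
This cancels the contribution of the origin to $A_{jk}$, and we are left with
$$
  (U^{-1}-A)_{jk}=-\sum_{l=1}^d\Res_{z=\zeta_l}\frac{z^{j-k-1}}{P(z)}
   =\sum_{l=1}^d\zeta_l^{\,j-1}\,\frac1{-\zeta_lP'(\zeta_l)}\,\zeta_l^{\,1-k}.
$$
Thus $U^{-1}-A$ is a diagonal matrix between two Vandermonde matrices. The
product of the two Vandermonde determinants is
$$
  \prod_{l<r}(\zeta_r-\zeta_l)(\zeta_r^{-1}-\zeta_l^{-1})
   =\prod_{l\neq r}(1-\zeta_l/\zeta_r).
$$
Since $-\zeta_lP'(\zeta_l)=F(\zeta_l)\prod_{r:\,r\neq l}(1-\zeta_l/\zeta_r)$,
the lemma follows.
\end{proof}

From now on $\zeta_1,\dots,\zeta_d$ are the zeros in Theorem \ref{thm}, and
$\rho$ is fixed with $\max_l|\zeta_l|<\rho<1$. As $H$ has real coefficients, so
does
$$
  p(z)\equiv\prod_{l=1}^d(1-\zeta_lz)=\sum_{k\geq0}p_kz^k .
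$$
Moreover $p(1)>0$, because $p(0)=1$ and $p$ has no zeros in $[0,1]$.
Comparing zeros, and using $H(1)>0$, we have
\begin{equation}\label{fact}
  H(z)=G\,p(z)\,p(1/z)\qquad\text{for some constant }G>0.
\end{equation}
Introduce the constants
$$
  a_j\equiv4^{-j}\binom{2j}{j}=\frac{1\cdot3\cdots(2j-1)}{2\cdot4\cdots(2j)},
  \qquad
  c\equiv\frac{2(m!)^2}{(2m)!}=\binom nd^{-1}=\frac{2}{4^ma_m},
$$
and the polynomial of degree $n$
\begin{equation}\label{P}
  P(z)\equiv\frac1{4c}\,(1-z)\,z^dH(z).
\end{equation}
The next lemma collects all that we need to know about $h$ and $Q$.

\begin{lemma}\label{lemP}
The following identities hold.

(i) $P(z)=(1+z)^n+O(z^m)$ as $z\to0$.

(ii) $H(1)=4m$, $\;H_0=2/a_m$, $\;H_0-H_1=4$.

(iii) For every integer $r\geq0$,
$$
  c\,Q(2r+1)=\frac1{2\pi i}\oint_{|z|=\rho}\frac{z^{d-r-1}}{P(z)}\,dz .
$$
\end{lemma}

We verify Lemma \ref{lemP} at the end of the note. Our last ingredient is a
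special case of the first Lebedev--Milin inequality (\cite{LM}, see also
\cite[\S5.1]{Du}). We include the standard short argument.

\begin{lemma}\label{lemLM}
We have $\sum_{k\geq0}p_k^2\leq\prod_{j,k=1}^d(1-\zeta_j\zeta_k)^{-1}$.
\end{lemma}

\begin{proof}
The power sums $s_j=\sum_l\zeta_l^j$ are real, and the product in the lemma
equals $\exp\sum_{j\geq1}s_j^2/j$. From $zp'(z)=-p(z)\sum_{j\geq1}s_jz^j$ we get
$kp_k=-\sum_{j=1}^ks_jp_{k-j}$, and so, by Cauchy--Schwarz,
$$
  kp_k^2\leq\sum_{j=1}^ks_j^2\,p_{k-j}^2,\qquad k\geq1.
$$
Hence $f(t)=\sum_kp_k^2t^k$ satisfies
$f'(t)/f(t)\leq\sum_{j\geq1}s_j^2t^{j-1}$ for $0\leq t\leq1$. Now integrate
over $[0,1]$ and use $f(0)=1$.
\end{proof}

We turn to the proof of Theorem \ref{thm}. By Lemma \ref{lemP}(i), $P(0)=1$,
and so \eqref{P} factors as
$$
  P(z)=F(z)\prod_{l=1}^d(1-z/\zeta_l),\qquad F(z)=(1-z)\,p(z).
$$
Here $F(0)=1$ and $F$ has no zeros in $|z|\leq\rho$. Let $A$ and $U$ be the
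corresponding matrices in Lemma \ref{lemdet}. Lemma \ref{lemP}(i) says that
$B^{[m-1]}=2mU$, and Lemma \ref{lemP}(iii) with $r=d-j+k$ says that
$c\,Q^{[m-1]}=A$. Thus \eqref{T} reads $T^{[m-1]}=I-AU$, and Lemma
\ref{lemdet} gives
$$
  \det T^{[m-1]}=\prod_{l=1}^d\frac1{(1-\zeta_l)\,p(\zeta_l)},
$$
which is \eqref{formula}.

By \eqref{fact}, $H_0=G\sum_kp_k^2$ and $H(1)=G\,p(1)^2$. So \eqref{formula}
and Lemma \ref{lemLM} yield
\begin{equation}\label{three}
  \det T^{[m-1]}\geq\frac{\sum_kp_k^2}{p(1)}=\frac{H_0}{\sqrt{G\,H(1)}} .
\end{equation}
To bound $G$, compare the constant terms in
$(2-z-z^{-1})H(z)=G\,F(z)F(1/z)$. On the left we find $2(H_0-H_1)=8$. On the
right we find $G$ times the sum of the squares of the coefficients of $F$, and
this sum is at least $F(0)^2=1$. Hence $G\leq8$. Inserting this and Lemma
\ref{lemP}(ii) into \eqref{three}, we obtain
$$
  \det T^{[m-1]}\geq\frac{2/a_m}{\sqrt{8\cdot4m}}=\frac1{\sqrt{8ma_m^2}}
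   >\sqrt{\frac\pi8},
$$
because $ma_m^2$ increases strictly to $1/\pi$ (Wallis' product). Theorem
\ref{thm} is proved, subject to Lemma \ref{lemP}.

\begin{remark}
Lemma \ref{lemdet} is an elementary case of a classical result on Toeplitz
operators. Take the symbol $\phi(z)=z^{-d}P(z)$ on the circle $|z|=\rho$. With
its rows and columns in reverse order, $AU$ is the leading $d\times d$ block of
a product of Hankel matrices with symbols $1/\phi(z)$ and $\phi(1/z)$. The right
side of \eqref{formula} is the Szeg\H{o} constant
$\exp\sum_{k\geq1}k(\log\phi)_k(\log\phi)_{-k}$, in agreement with Widom's
formula for $\det T(\phi)T(\phi^{-1})$ in \cite{W2}. Evaluations in terms of
zeros are also familiar for Toeplitz determinants with rational symbols
\cite{Da}. None of this theory is used in the proof. What makes it relevant is
that the term $\frac1{2m}$ in \eqref{Q} is exactly what is needed to replace a
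principal value integral through the zero $z=1$ of $\phi$ by an integral over
$|z|=\rho$.
\end{remark}

Finally we prove Lemma \ref{lemP}. By \eqref{h},
$\beta_{d-j}=2a_j/a_m=4^mc\,a_j$ for $0\leq j\leq d$. With $y=4z/(1+z)^2$,
formulae \eqref{H} and \eqref{P} become
$$
  P(z)=(1-z)(1+z)^{2d}\sum_{j=0}^da_jy^j .
$$
For small $z$ the full binomial series is
$\sum_{j\geq0}a_jy^j=(1-y)^{-1/2}=(1+z)/(1-z)$, and the terms with $j>d$
contribute $O(z^m)$. This proves (i).

The relation $a_j=2(j+1)a_{j+1}-2ja_j$ telescopes to
$\sum_{j=0}^da_j=2ma_m$, whence $H(1)=\sum_k\beta_k=4m$. Also, by \eqref{P}
and (i),
$$
  H_0-H_{-1}=4c\,[z^d]P=4c\binom nd=4,\qquad
  H_0=4c\,[z^d]\frac{P}{1-z}=4c\sum_{k=0}^d\binom nk .
$$
The last sum is $2^{n-1}$, so $H_0=4^mc=2/a_m$. As $H_{-1}=H_1$, we have (ii).

For (iii), let $1/H(z)=\sum_{k\in\mathbb Z}w_kz^k$ be the Laurent expansion in
the annulus $\rho\leq|z|\leq1/\rho$. Then $w_{-k}=w_k$. Since
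$\sin((2r+1)s)/\sin s=\sum_{|k|\leq r}e^{2iks}$, the second term in \eqref{Q}
equals $2\sum_{|k|\leq r}w_k$ for $q=2r+1$. By (ii), the first term is
$\frac1{2m}=2/H(1)=2\sum_kw_k$. Therefore
\begin{equation}\label{partial}
  Q(2r+1)=2\sum_{|k|\leq r}w_k+2\sum_{k\in\mathbb Z}w_k=4\sum_{k\leq r}w_k .
\end{equation}
On $|z|=\rho$ we have $(1-z)^{-1}=\sum_{j\geq0}z^j$. So the right side of
\eqref{partial} is the coefficient of $z^r$ in the Laurent expansion, on this
circle, of
$$
  \frac4{(1-z)H(z)}=\frac{z^d}{c\,P(z)} .
$$
This is (iii), and the proofs of Lemma \ref{lemP} and Theorem \ref{thm} are
complete.

\end{document}
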